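\documentclass[oneside, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath, url}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQbar}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
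\newtheorem*{theoUn}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Nilpotents in formally \'etale algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite algebras over a field of characteristic zero are direct summands of algebras with trivial cotangent complex. They are exactly those which, over an algebraic closure, can be defined over $\QQbar$. The answer is the same for formally \'etale and for formally smooth algebras. For example, the apolar algebra of a smooth complex plane cubic embeds in a formally smooth $\CC$-algebra if and only if the $j$-invariant of the cubic is algebraic. The main step is to show that every integral $\QQ$-algebra is a direct summand of one with trivial cotangent complex.
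\end{abstract}

\maketitle

\section*{Introduction}

An algebra of finite type over a field $k$ has trivial cotangent complex precisely when it is \'etale, and then it has no nilpotents. Without the finiteness hypothesis the situation is different. In positive characteristic, Gabber found a non-reduced algebra $B$ with $\LL_{B/k} \simeq 0$, and Bhatt asked whether in characteristic zero such an algebra can fail to be ind-\'etale \cite{Bha}. Mondal and Mukhopadhyay showed that nilpotents are the only possible cause of such a failure \cite[Thm.\ 1.3]{MM25}. Bhatt's question has recently been answered in \cite{QB26}, by a family of non-reduced local examples which are filtered colimits of local complete intersections.

This leaves the problem of saying \emph{which} nilpotents occur. If one asks only that $\Omega_{B/k} = 0$ then there is no restriction: another construction of Gabber \cite[\S 2]{MS21} embeds any finite local $k$-algebra with residue field $k$ in such a $B$. Our purpose is to solve the problem for the whole cotangent complex. Here there is a restriction, and it is of an arithmetic nature.

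\begin{defi} \label{defi:split}
A ring homomorphism $A \to B$ is a \emph{split extension} if it has an $A$-linear retraction. We then also say that $A$ is a \emph{direct summand} of $B$.
\end{defi}

\begin{theoUn}[{\ref{theo:main}}]
Let $k$ be a field of characteristic zero and $A$ a finite $k$-algebra. The following are equivalent.
\begin{enumerate}
 \item $A \otimes_k \kbar \cong A_0 \otimes_{\QQbar} \kbar$ for some $\QQbar$-algebra $A_0$.
 \item $A$ is a direct summand of a $k$-algebra $B$ with $\LL_{B/k} \simeq 0$.
 \item $A$ is a direct summand of a formally smooth $k$-algebra.
\end{enumerate}
\end{theoUn}

As in Belyi's theorem on curves \cite{Bel79}, definability over $\QQbar$ is thus detected by the existence of a certain kind of morphism. The full statement includes an equivalent condition which mentions only finite algebras. If $A$ is Gorenstein then every embedding of $A$ is split, so ``direct summand'' may be replaced by ``subalgebra''. For instance, a smooth complex plane cubic determines a Gorenstein algebra of dimension eight, and this algebra embeds in a formally smooth $\CC$-algebra exactly when the $j$-invariant is algebraic (Corollary~\ref{coro:forms}).

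That (3) implies (1) is a Kodaira--Spencer argument. Most of the work goes into the construction of $B$, which is supplied by the following.

\begin{theoUn}[{\ref{theo:rational}}]
A $\QQ$-algebra embeds in a $\QQ$-algebra $B$ with $\LL_{B/\QQ} \simeq 0$ if and only if it is integral over $\QQ$. In this case the embedding can be chosen to be split.
\end{theoUn}

Like Gabber, we obtain $B$ as a union of finite split extensions. However, we do not try to kill the homology of the cotangent complex one class at a time. In Section~\ref{sect:split} we exhibit two elementary kinds of split extension, and pass to a ring in which the equations defining them can always be solved. We then show that in any such ring, elements of square zero annihilate all higher Hochschild homology (Theorem~\ref{theo:annihilate}). For this, a Hochschild class is represented by a diagram of free modules indexed by a finite poset (Section~\ref{sect:posets}). This is the step which needs the ground field to be $\QQ$. The two theorems above are deduced in Sections~\ref{sect:vanishing} and~\ref{sect:fields}.

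The mere existence of a non-reduced algebra with trivial cotangent complex in characteristic zero is due to \cite{QB26}, and we make no claim to it. What is proved here is the classification, a question which we have not seen posed in print. We obtain no classification in positive characteristic, where further obstructions appear (Remark~\ref{rema:charTwo}).

\subsubsection*{Conventions}

Rings are commutative, apart from the algebras $D$, $\Lambda$ and $S$ in the proof of Theorem~\ref{theo:annihilate}. An \emph{integral} $\QQ$-algebra is one which is integral over $\QQ$; it need not be a domain. Formal smoothness refers to the discrete topology. Unadorned tensor products, and all Hochschild homology groups $\HH_*$, are taken over $\QQ$. The dual of a module $M$ is written $M^*$.

\section{Split extensions of integral algebras} \label{sect:split}

In this section we enlarge an integral $\QQ$-algebra until it satisfies two conditions. Adjoining generic solutions of equations and passing to the limit is a familiar procedure (cf.\ \cite{Hoc94}); the point is to keep the extensions split. We use freely that split extensions are stable under composition and base change.

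\begin{defi} \label{defi:conditions}
Let $M$ and $N$ be modules over a ring $B$. A linear form $g: M \otimes_B N \to B$ is \emph{decomposable} if it is a finite sum $\sum_\nu \phi_\nu \otimes \psi_\nu$ with $\phi_\nu \in M^*$ and $\psi_\nu \in N^*$. We consider the following conditions on $B$.
\begin{enumerate}
 \item[(D)] If $M$ and $N$ are finitely presented, every linear form on $M \otimes_B N$ is decomposable.
 \item[(S)] Every nilpotent element of $B$ is a sum of elements of square zero.
\end{enumerate}
\end{defi}

\begin{rema} \label{rema:localise}
Both conditions pass to localisations of $B$. Indeed, a finitely presented module over a localisation comes from one over $B$, and up to a unit the same holds for a linear form on it, and for a nilpotent element.

Recall Lazard's criterion \cite{Laz69}: a module is flat if and only if every map to it from a finitely presented module factors through a finite free module. So (D) says that duals of finitely presented modules are flat, that is, that $B$ has weak global dimension at most two.
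\end{rema}

\begin{lemm} \label{lemm:forceD}
Let $A$ be a finite $\QQ$-algebra, $M$ and $N$ finite $A$-modules, and $g: M \otimes_A N \to A$ a linear form. Then $g$ becomes decomposable over some finite split extension of $A$.
\end{lemm}

\begin{proof}
Treating the local factors separately, we may assume that $A$ is local. Let $\m$ be the maximal ideal and choose $r \geq 2$ with $\m^r = 0$. If some value $u = g(x \otimes y)$ is a unit, then subtracting $u^{-1} g(- \otimes y) \otimes g(x \otimes -)$ from $g$ lowers the rank of the induced bilinear form over $A / \m$. So we may also assume that $g$ takes its values in $\m$.

Let $V = \QQ^r$, with basis $e_1, \dots, e_r$ and dual basis $e_1^*, \dots, e_r^*$. The algebraic group $G = \GL(V)$ acts on the bigraded $A$-algebra
\[ T = \Sym_A(M \otimes V) \otimes_A \Sym_A(N \otimes V^*), \]
and there is an $A$-algebra homomorphism
\[ \theta: \Sym_A(M \otimes_A N) \to T^G, \qquad x \otimes y \mapsto \sum_{\nu} (x \otimes e_\nu)(y \otimes e_\nu^*). \]
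The action of the scalars shows that $T_{d, e}^G = 0$ for $d \neq e$. We claim that $\theta$ maps $\Sym^d_A(M \otimes_A N)$ isomorphically to $T_{d, d}^G$ for $d \leq r$. Since $G$ is linearly reductive,
\[ T_{d, d}^G = \Bigl ( M^{\otimes_A d} \otimes_A N^{\otimes_A d} \otimes \End_G(V^{\otimes d}) \Bigr )_{\Sigma_d \times \Sigma_d}. \]
For $d \leq \dim V$, Schur--Weyl duality says that $\QQ[\Sigma_d] \to \End_G(V^{\otimes d})$ is bijective \cite{Wey39}. As a representation of $\Sigma_d \times \Sigma_d$, the group algebra is induced from the trivial representation of the diagonal, spanned by the identity. Hence $t \mapsto t \otimes \id$ identifies $(M^{\otimes_A d} \otimes_A N^{\otimes_A d})_{\Sigma_d}$ with $T^G_{d, d}$. This map is $\theta$, which proves the claim.

Let $R$ be the quotient of $T$ by the part of total degree $\geq 2r$. It is a finite $A$-algebra, and by the claim
\[ R^G \cong \Sym_A(M \otimes_A N) / \Sym_A^{\geq r}(M \otimes_A N). \]
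As $\m^r = 0$, the form $g$ extends to an $A$-algebra homomorphism $R^G \to A$. Put $A' = R \otimes_{R^G} A$. The inclusion $R^G \to R$ is split by the Reynolds operator, so its base change $A \to A'$ is a finite split extension. In $A'$ we have $g(x \otimes y) = \sum_\nu (x \otimes e_\nu)(y \otimes e_\nu^*)$, which is a decomposition of $g$.
\end{proof}

\begin{lemm} \label{lemm:forceS}
A nilpotent element of a $\QQ$-algebra becomes a sum of elements of square zero in some finite split extension.
\end{lemm}

\begin{proof}
By base change it suffices to treat the element $x$ of $\QQ[x] / (x^{r + 1})$. The homomorphism
\[ \QQ[x] / (x^{r + 1}) \to \QQ[\epsilon_1, \dots, \epsilon_r] / (\epsilon_1^2, \dots, \epsilon_r^2), \qquad x \mapsto \epsilon_1 + \dots + \epsilon_r \]
sends $x^j$ to $j!$ times the $j$th elementary symmetric function. It therefore identifies its source with the ring of $\Sigma_r$-invariants, and averaging gives a retraction.
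\end{proof}

\begin{prop} \label{prop:closure}
Every integral $\QQ$-algebra $A$ has a split extension $B$ which is integral and satisfies \emph{(D)} and \emph{(S)}.
\end{prop}

\begin{proof}
By a \emph{datum} over $A$ we mean either a nilpotent element, or a triple $(M, N, g)$ as in (D) with $M$ and $N$ given by matrices. The data form a set. Each datum $\delta$ is defined over a finitely generated subalgebra of $A$, and this is a finite $\QQ$-algebra. Lemmas~\ref{lemm:forceD} and~\ref{lemm:forceS} and base change therefore give a finite split extension $A_\delta$ of $A$ over which $\delta$ has the required decomposition.

Let $A_1$ be the tensor product over $A$ of all the $A_\delta$, that is, the colimit of the finite tensor products. It is integral. Retractions send $1$ to $1$, so the tensor product of retractions $A_\delta \to A$ is well defined, and it is a retraction $A_1 \to A$. Repeating the construction we get split extensions $A \to A_1 \to A_2 \to \cdots$; let $B$ be their union. The composite retractions $A_n \to A$ are compatible, so $A \to B$ is split. Every datum over $B$ comes from some $A_n$, and is decomposed over $A_{n + 1}$.
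\end{proof}

\section{Hochschild classes and finite posets} \label{sect:posets}

In this section $B$ is any $\QQ$-algebra, and $\cP$ is the category whose objects are the modules $B^r$ for $r \geq 0$, with all $B$-linear maps. We show that every class in $\HH_*(B)$ is carried by a functor from a finite poset to $\cP$. Both ingredients are standard: Lemma~\ref{lemm:maclane} is a form of the rational comparison between Mac Lane and Hochschild homology (cf.\ \cite{JP91}, \cite[Ch.\ 13]{Lod98}), and Lemma~\ref{lemm:subdivide} is a version of the usual replacement of a category by a poset (cf.\ \cite[\S 4.2.3]{Lur09}). We give proofs in the form we need.

Let $\C$ be a small category. By a \emph{bifunctor} on $\C$ we mean a functor $(j, i) \mapsto M(j, i)$ from $\C^{\mathrm{op}} \times \C$ to $\QQ$-vector spaces. Its Hochschild--Mitchell complex \cite{Mit72} has terms
\[ C_q(\C, M) = \bigoplus_{i_0 \to \dots \to i_q} M(i_q, i_0), \]
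and its differential is the alternating sum of the maps which omit one of the objects $i_0, \dots, i_q$. Given a covariant functor $F$ and a contravariant functor $G$ from $\C$ to vector spaces, write $F \boxtimes G$ for the bifunctor $(j, i) \mapsto F(i) \otimes G(j)$. Then $C(\C, F \boxtimes G)$ is the bar complex computing $\Tor^{\C}_*(G, F)$. These Tor groups are formed in the category of \emph{all} functors, additive or not. In this category the linearised representable functors $\QQ[\hom(i, -)]$ are projective generators, and $G \otimes_\C \QQ[\hom(i, -)] = G(i)$.

For a functor $X: \C \to \cP$, the values $X_i \otimes X_j^*$ of $X \boxtimes X^*$ are $B$-bimodules, with $B$ acting on the left through $X_i$ and on the right through $X_j^*$. Evaluation in degree zero defines a morphism of complexes of $B$-bimodules
\begin{equation} \label{equa:ev}
\ev: C(\C, X \boxtimes X^*) \to B.
\end{equation}

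\begin{lemm} \label{lemm:maclane}
For the identity functor $U: \cP \to \cP$, the morphism \eqref{equa:ev} is a quasi-isomorphism.
\end{lemm}

\begin{proof}
An element $y$ of $Y \in \cP$ is a morphism $B \to Y$. So in $H_0$, the class of $y \otimes \phi \in Y \otimes Y^*$ equals that of $1 \otimes \phi(y) \in B \otimes B^*$. It follows that $\ev$ is bijective on $H_0$.

It remains to show that $\Tor_p^{\cP}(U^*, U) = 0$ for $p > 0$. Choose $d > p$, and let $\Gamma$ be the reduced free simplicial abelian group on the sphere $\Delta^d / \partial \Delta^d$. For $Y \in \cP$, let $K(Y)$ be the complex of reduced rational chains on the simplicial set underlying $Y \otimes_\ZZ \Gamma$. This simplicial set is an Eilenberg--Mac Lane space of type $(Y, d)$. As $Y$ is a $\QQ$-vector space, we have $H_d(K(Y)) = Y$ naturally in $Y$, and $H_q(K(Y)) = 0$ for all other $q < 2d$.

In each simplicial degree, $Y \otimes_\ZZ \Gamma$ is $Y^r = \hom(B^r, Y)$ for some $r$. The corresponding term of $K$ is the complement in $\QQ[\hom(B^r, -)]$ of the direct summand $\QQ[\hom(0, -)]$. Hence $K$ is a complex of projective functors, and $U^* \otimes_{\cP} K$ is the complex associated to $B \otimes_\ZZ \Gamma$, whose homology is concentrated in degree $d$. The spectral sequence
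\[ \Tor^{\cP}_p(U^*, H_q K) \Rightarrow H_{p + q}(U^* \otimes_{\cP} K) \]
has only the row $q = d$ in the range $q < 2d$. Since $p < d$, it gives $\Tor_p^{\cP}(U^*, U) \cong H_{p + d}(U^* \otimes_{\cP} K) = 0$.
\end{proof}

\begin{lemm} \label{lemm:subdivide}
There is a poset $\Pi_\infty$ with a least element, and a functor $X: \Pi_\infty \to \cP$, for which \eqref{equa:ev} is a quasi-isomorphism.
\end{lemm}

\begin{proof}
Let $\Pi_\infty$ be the set of functors $\sigma: I \to \cP$, where $I$ runs over the finite subsets of the ordered set $\NN$. Declare $\sigma \leq \sigma'$ if $\sigma$ is a restriction of $\sigma'$. The empty functor is the least element. Put $X_\sigma = \sigma(\max I)$ if $I \neq \varnothing$, and $X_\sigma = 0$ otherwise. This is a functor in the evident way.

By Lemma~\ref{lemm:maclane} it is enough to show that
\[ C(\Pi_\infty, FX \boxtimes GX) \to C(\cP, F \boxtimes G) \]
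is a quasi-isomorphism for all $F$ and $G$. Both sides are exact and commute with direct sums in each of $F$ and $G$. Taking resolutions, we may assume that $F = \QQ[\hom(Y', -)]$ and $G = \QQ[\hom(-, Y)]$. The right hand side then has homology $\QQ[\hom(Y', Y)]$, in degree zero. The left hand side is the direct sum over $f \in \hom(Y', Y)$ of the chain complexes of the nerves of posets $\Pi_f$. Here $\Pi_f$ consists of the triples $(\sigma, u, v)$ such that $Y' \stackrel{u}{\to} X_\sigma \stackrel{v}{\to} Y$ is a factorisation of $f$, and $(\sigma, u, v) \leq (\sigma', u', v')$ if $\sigma \leq \sigma'$ and $X_\sigma \to X_{\sigma'}$ is compatible with the factorisations.

We show that $\Pi_f$ is weakly contractible. Let $\Sigma \subseteq \Pi_f$ be a finite subposet, and choose $n \in \NN$ larger than every integer occurring in it. Let $\tau: \{n\} \to \cP$ have value $Y$; then $(\tau, f, \id) \in \Pi_f$. For $(\sigma, u, v) \in \Sigma$, use $v$ to extend $\sigma$ to a functor $\sigma^+$ on $I \cup \{n\}$ with $\sigma^+(n) = Y$. The assignment $(\sigma, u, v) \mapsto (\sigma^+, f, \id)$ preserves the order, and
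\[ (\sigma, u, v) \leq (\sigma^+, f, \id) \geq (\tau, f, \id). \]
So the inclusion of $\Sigma$ in $\Pi_f$ is homotopic to a constant map.
\end{proof}

\begin{prop} \label{prop:poset}
For every $\beta \in \HH_n(B)$ there is a finite poset $\Pi$ with a least element, and a functor $X: \Pi \to \cP$, such that $\beta$ is in the image of the map of hyperhomology groups
\[ \ev_*: \HH_n \bigl (B, C(\Pi, X \boxtimes X^*) \bigr ) \to \HH_n(B). \]
\end{prop}

\begin{proof}
The complex $C(\Pi_\infty, X \boxtimes X^*)$ of Lemma~\ref{lemm:subdivide} is the filtered union of the complexes attached to the finite subposets containing the least element, and $\HH_n(B, -)$ commutes with filtered colimits.
\end{proof}

\section{Vanishing of the cotangent complex} \label{sect:vanishing}

In this section we show that the rings of Proposition~\ref{prop:closure} have trivial cotangent complex. The first step is to factor an element of square zero in many mutually orthogonal ways, one for each element of a given poset.

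\begin{lemm} \label{lemm:orthogonal}
Suppose that $B$ satisfies \emph{(D)}, that $z \in B$ has square zero, and that $\Pi$ is a finite poset. There is a functor $E: \Pi \to \cP$ and there are maps
\[ B \stackrel{b_i}{\longrightarrow} E_i \stackrel{a_i}{\longrightarrow} B, \]
natural in $i \in \Pi$, such that
\begin{enumerate}
 \item \label{enum:composite} $a_i b_i = z$ for all $i$,
 \item \label{enum:killed} $z a_i = 0$ and $z b_i = 0$ for all $i$, and
 \item \label{enum:orthogonal} $b_i a_j: E_j \to E_i$ is zero whenever $i \not\leq j$.
\end{enumerate}
\end{lemm}

\begin{proof}
We view $b_i$ as a column and $a_j$ as a row. Then $b_i a_j = 0$ means that every entry of $b_i$ annihilates every entry of $a_j$.

We use induction on the size of $\Pi$, the empty case being trivial. Let $x \in \Pi$ be maximal, suppose everything has been constructed on $\Pi' = \Pi - \{x\}$, and put $L = \{ l : l < x \}$. Let $M$ be the colimit of the diagram formed by $B$, the $E_l$ for $l \in L$, the maps $b_l$, and the transition maps. It is finitely presented. Let $b \in M$ be the image of $1 \in B$. By \eqref{enum:composite}, the $a_l$ and multiplication by $z$ induce a map $a: M \to B$ with $a(b) = z$. Consider the finitely generated ideals
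\begin{align*}
\fa &= (z, \textrm{ entries of } a_j \textrm{ for } j \in \Pi'), \\
\fb &= (z, \textrm{ entries of } b_i \textrm{ for } i \in \Pi' - L).
\end{align*}
We have $a(\fa b) = \fa z = 0$ by \eqref{enum:killed}. The ideal $a(M)$ is generated by $z$ and the entries of the $a_l$ for $l \in L$. If $i \in \Pi' - L$ and $l \in L$ then $i \not\leq l$, so \eqref{enum:killed} and \eqref{enum:orthogonal} give $\fb \, a(M) = 0$. Thus $a$ induces a linear form
\[ (M / \fa b) \otimes_B (B / \fb) \to B. \]
Using (D), write it as $\sum_{\nu = 1}^r \phi_\nu \otimes \psi_\nu$. Put $E_x = B^r$, let $\phi: M \to E_x$ have components $\phi_\nu$, and let $a_x$ be the row with entries $\psi_\nu(1)$. Then $a_x \phi = a$. Put $b_x = \phi(b)$, and use $\phi$ to define the transition maps $E_l \to E_x$. This extends $E$ and the two natural transformations to $\Pi$, and $a_x b_x = z$. Finally $\fa b_x = 0$ and $\fb a_x = 0$, which gives all the new instances of \eqref{enum:killed} and \eqref{enum:orthogonal}.
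\end{proof}

\begin{theo} \label{theo:annihilate}
Suppose that $B$ is a $\QQ$-algebra satisfying \emph{(D)}, and that $z \in B$ has square zero. Then $z \cdot \HH_n(B) = 0$ for all $n > 0$.
\end{theo}

\begin{proof}
We may assume $z \neq 0$. Let $\beta \in \HH_n(B)$. Choose $\Pi$ and $X$ as in Proposition~\ref{prop:poset}, and then $E, a, b$ as in Lemma~\ref{lemm:orthogonal}. Let $o$ be the least element of $\Pi$.

\emph{Notation.} Let $D$ be the incidence algebra of $\Pi$ over $\QQ$, with idempotents $e_i$, normalised so that left modules are covariant functors. A $D$-bimodule $M$ is the same thing as a bifunctor, via $M(j, i) = e_i M e_j$. Put $\Lambda = B \otimes D$. We write $X$ and $E$ also for the left $\Lambda$-modules $\bigoplus_i X_i$ and $\bigoplus_i E_i$. Put $S = \End_B(E)$, so that we have a ring homomorphism $\Lambda \to S$.

The $D$-bimodule $D$ has a projective resolution with terms $\bigoplus_{i_0 \leq \dots \leq i_q} D e_{i_q} \otimes e_{i_0} D$. Tensoring it with the bar resolution of $B$, we get a natural identification
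\begin{equation} \label{equa:fubini}
\HH_*(\Lambda, M) = \HH_* \bigl (B, C(\Pi, M) \bigr )
\end{equation}
for $\Lambda$-bimodules $M$. The element $\sum_i e_i \otimes e_i$ of this resolution lifts $1 \in D$. So under \eqref{equa:fubini}, the map $\HH_*(B, M) \to \HH_*(\Lambda, M)$ coming from $B \to \Lambda$ is induced by the projection $M \to \bigoplus_i M(i, i) = C_0(\Pi, M)$.

\emph{Two maps of bimodules.} Let $\Delta$ be the bifunctor with $\Delta(j, i) = \QQ$ if $i \leq j$ and $\Delta(j, i) = 0$ otherwise, regarded as a quotient of the constant bifunctor $\QQ$. There are maps of $\Lambda$-bimodules
\[ X \otimes X^* \stackrel{\mu}{\longrightarrow} B \otimes \Delta \stackrel{s}{\longrightarrow} S. \]
For $i \leq j$, the map $\mu$ sends $y \otimes \phi \in X_i \otimes X_j^*$ to the value of $\phi$ on the image of $y$ in $X_j$. The map $s$ sends $1 \in \Delta(j, i)$ to $b_i a_j \in \hom(E_j, E_i)$. To see that $s$ is a map of bimodules, note that by naturality the $b_i a_j$ define a map from the constant bifunctor, and this factors through $\Delta$ by Lemma~\ref{lemm:orthogonal}\eqref{enum:orthogonal}. We obtain a sequence
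\begin{equation} \label{equa:sequence}
\HH_n(\Lambda, X \otimes X^*) \stackrel{\mu_*}{\to} \HH_n(\Lambda, B \otimes \Delta) \stackrel{s_*}{\to} \HH_n(S) \stackrel{\tr}{\to} \HH_n(B),
\end{equation}
where $\tr$ is the generalised trace map \cite[\S 1.2]{Lod98}. We will show that $z \beta$ lies in the image of the composite, and that the composite is zero.

\emph{$z \beta$ is in the image.} The complex $C(\Pi, \Delta)$ is the rational chain complex of the nerve of $\Pi$, which is contractible. By \eqref{equa:fubini}, its augmentation induces an isomorphism
\[ \alpha: \HH_n(\Lambda, B \otimes \Delta) \stackrel{\sim}{\longrightarrow} \HH_n(B). \]
By construction $\alpha \mu_* = \ev_*$, so $\alpha^{-1}(\beta)$ is in the image of $\mu_*$. The inverse of $\alpha$ is given by the vertex $o$. In other words, it is induced by the ring map $B \to \Lambda$ and the inclusion $B = B \otimes \Delta(o, o) \subseteq B \otimes \Delta$. Hence $\tr \circ s_* \circ \alpha^{-1}$ acts on Hochschild chains by
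\[ c_0 \otimes c_1 \otimes \dots \otimes c_n \mapsto \tr \bigl ( c_0 b_o a_o \otimes c_1 \id_E \otimes \dots \otimes c_n \id_E \bigr ) = z c_0 \otimes c_1 \otimes \dots \otimes c_n, \]
because the endomorphism $b_o a_o$ has trace $a_o b_o = z$. So the composite \eqref{equa:sequence} hits $z \beta$.

\emph{$s_* \mu_*$ is zero.} The $B$-modules $M = E^* \otimes_\Lambda X$ and $N = X^* \otimes_\Lambda E$ are finitely presented, as $\Lambda$, $X$ and $E$ are finite free over $B$. Since $s \mu$ is a map of $\Lambda$-bimodules, the formula
\[ (\xi \otimes y) \otimes (\phi \otimes e) \mapsto \xi \bigl ( s\mu(y \otimes \phi)(e) \bigr ) \]
defines a linear form on $M \otimes_B N$. By (D) it is decomposable. An element of $M^*$ is a map of left $\Lambda$-modules $X \to E$, and an element of $N^*$ is a map of right $\Lambda$-modules $X^* \to E^*$. Therefore $s \mu$ is a finite sum of composites
\[ X \otimes X^* \xrightarrow{u \otimes v} E \otimes E^* \longrightarrow E \otimes_B E^* = S \]
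with $u$ and $v$ both $\Lambda$-linear. The second arrow is a map of $S$-bimodules. So $s_* \mu_*$ is a sum of maps which factor through $\HH_n(S, E \otimes E^*)$. This group vanishes for $n > 0$: the $S$-modules $E$ and $E^*$ are projective, so $E \otimes E^*$ is a projective $S$-bimodule.
\end{proof}

\begin{prop} \label{prop:vanishing}
If $B$ is an integral $\QQ$-algebra satisfying \emph{(D)} and \emph{(S)}, then $\HH_n(B) = 0$ for all $n > 0$, and $\LL_{B/\QQ} \simeq 0$.
\end{prop}

\begin{proof}
For any $\QQ$-algebra, $H_{n - 1}(\LL_{B/\QQ})$ is a direct summand of $\HH_n(B)$ (\cite[\S 8]{Qui70}, \cite[\S 3.5, \S 4.5]{Lod98}). So it suffices to prove the first assertion. Hochschild homology commutes with localisation \cite[\S 1.1]{Lod98}, so by Remark~\ref{rema:localise} we may assume that $B$ is local. Its maximal ideal $\m$ then consists of nilpotents, and $\kappa = B / \m$ is algebraic over $\QQ$.

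\emph{$\m = \m^2$.} Suppose $z \neq 0$ has square zero. Decomposing the form $1 \otimes 1 \mapsto z$ on $B / z \otimes_B B / z$ expresses $z$ as a sum of products of two elements of $\Ann(z) \subseteq \m$. Now apply (S).

\emph{$\m$ is flat.} Let $u: M \to \m$ be a map from a finitely presented module. Its image is a nilpotent ideal, and so is annihilated by some $w \neq 0$. Then $u$ defines a linear form on $M \otimes_B B / w$. Decomposing it, we find $u = \sum_\nu c_\nu \phi_\nu$ with $\phi_\nu \in M^*$ and $c_\nu \in \Ann(w) \subseteq \m$. So $u$ factors through a map from a finite free module to $\m$, and Lazard's criterion applies.

These two facts give $\kappa \otimes^{\mathbf{L}}_B \m \simeq 0$, whence $\HH_n(B, \kappa \otimes \kappa) = \Tor_n^B(\kappa, \kappa) = 0$ for $n > 0$. As $\kappa$ is algebraic over $\QQ$, it is a flat $\kappa \otimes \kappa$-module. Consequently $\HH_n(B, \kappa) = 0$ for $n > 0$.

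Since $B$ is commutative, its Hochschild complex has the form $B \oplus K$, where $K$ is a complex of free $B$-modules in positive degrees. We have just seen that $K \otimes_B \kappa$ is acyclic. Suppose $K$ is not, and let $n > 0$ be minimal with $\HH_n(B) \neq 0$. Then
\[ \HH_n(B) \otimes_B \kappa = H_n(K \otimes_B \kappa) = 0, \]
so $\HH_n(B) = \m \HH_n(B)$. But $\m \HH_n(B) = 0$ by (S) and Theorem~\ref{theo:annihilate}. This is a contradiction.
\end{proof}

The following observation is also in \cite{MM25}.

\begin{lemm} \label{lemm:integral}
If $B$ is an algebra over a field $k$ of characteristic zero and $\Omega_{B/k} = 0$, then $B$ is integral over $k$.
\end{lemm}

\begin{proof}
If $x \in B$ is not integral, some prime ideal of $B$ is disjoint from the multiplicative set $k[x] - \{0\}$. Its residue field $\kappa$ is transcendental over $k$, so $\Omega_{\kappa / k} \neq 0$. But $\Omega_{\kappa / k}$ is a quotient of $\Omega_{B/k} \otimes_B \kappa$.
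\end{proof}

\begin{theo} \label{theo:rational}
A $\QQ$-algebra embeds in a $\QQ$-algebra $B$ with $\LL_{B/\QQ} \simeq 0$ if and only if it is integral over $\QQ$. In this case the embedding can be chosen to be split.
\end{theo}

\begin{proof}
Necessity is Lemma~\ref{lemm:integral}. For the rest, combine Propositions~\ref{prop:closure} and~\ref{prop:vanishing}.
\end{proof}

\begin{rema} \label{rema:charTwo}
The theorem is false with $\FF_2$ in place of $\QQ$. We use an example of Koblitz (cf.\ \cite[\S 3]{BO78}). Put $u = x_1 x_2$, $v = x_3 x_4$, $w = x_5 x_6$, and
\[ A = \FF_2[x_1, \dots, x_6] / (x_1^2, \dots, x_6^2, u + v + w). \]
Grade $A$ by $\ZZ^3$, giving $x_{2i - 1}$ and $x_{2i}$ the degrees $e_i$ and $-e_i$. The part of degree zero is $\FF_2[u, v] / (u^2, v^2)$, so $uv + uw + vw = uv$ is non-zero in $A$.

Now let $A \to B$ be a homomorphism with $\LL_{B / \FF_2} \simeq 0$. There is a flat $\ZZ / 4$-algebra $\tilde B$ lifting $B$ \cite[III.2.1]{Ill71}. Lift the images of the $x_i$ to $\tilde B$. Then $x_i^2$ and $u + v + w$ lie in $2 \tilde B$, so $u$, $v$, $w$ and $u + v + w$ all have square zero. Hence $2(uv + uw + vw) = 0$ in $\tilde B$, and by flatness $uv + uw + vw = 0$ in $B$. So $A \to B$ is not injective.
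\end{rema}

\section{Fields of definition} \label{sect:fields}

In this section $k$ is any field of characteristic zero, $\kbar$ is an algebraic closure, and $\QQbar \subseteq \kbar$ is the field of algebraic numbers. We say that a finite $k$-algebra $A$ is \emph{definable over $\QQbar$} if $A \otimes_k \kbar \cong A_0 \otimes_{\QQbar} \kbar$ for some $\QQbar$-algebra $A_0$. The next lemma is an easy case of the principle that a family with vanishing Kodaira--Spencer map is isotrivial (cf.\ \cite{Bui86}).

\begin{lemm} \label{lemm:descent}
Let $A$ be a finite $k$-algebra such that every derivation of $k$ extends to a derivation of $A$. Then $A$ is definable over $\QQbar$.
\end{lemm}

\begin{proof}
Choose a basis of $A$, with $n$ elements. The multiplication is then a $k$-point $\mu$ of the affine space $W$ of bilinear laws on $\QQ^n$, on which $\GL_n$ acts by change of basis. An extension to $A$ of a derivation $\partial$ of $k$ has the form $\partial + \xi$, where $\partial$ acts on coordinates and $\xi$ is $k$-linear. For basis vectors $x$ and $y$ the Leibniz rule reads
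\[ (\partial \mu)(x, y) = \mu(\xi x, y) + \mu(x, \xi y) - \xi \mu(x, y). \]
So $\partial \mu$ is tangent at $\mu$ to the orbit $O \subseteq W_{\kbar}$ of $\mu$.

Let $Z \subseteq W_{\QQbar}$ be the closed subvariety whose generic point is the image of $\mu: \Spec(\kbar) \to W_{\QQbar}$. Its function field is algebraic over the field $K \subseteq k$ generated by the coordinates of $\mu$. The variety $Z_{\kbar}$ is therefore smooth at $\mu$, with tangent space $\Der(K, K) \otimes_K \kbar$. Derivations of $K$ extend to $k$, so this tangent space is spanned by the vectors $\partial \mu$, and is contained in that of $O$.

It follows that the differential of the action map $\GL_n \times Z \to W_{\QQbar}$ has rank $\dim O$ at $(1, \mu)$, and by equivariance at $(g, \mu)$ for every $g \in \GL_n(\kbar)$. These points are dense in the $\QQbar$-variety $\GL_n \times Z$. By generic smoothness, the closure $Y$ of the image has dimension $\dim O$. Now $Y_{\kbar}$ is irreducible and contains the locally closed subset $O$, of the same dimension, so $O$ is open in $Y_{\kbar}$. Thus $O \cap Z_{\kbar}$ is a non-empty open subset of $Z_{\kbar}$, and it contains a point of the dense subset $Z(\QQbar)$. This point is a multiplication law over $\QQbar$ which becomes isomorphic to $\mu$ over $\kbar$. It is commutative, associative and unital, because it is so over $\kbar$.
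\end{proof}

\begin{theo} \label{theo:main}
Let $k$ be a field of characteristic zero and $A$ a finite $k$-algebra. The following are equivalent.
\begin{enumerate}
 \item \label{enum:definable} $A$ is definable over $\QQbar$.
 \item \label{enum:trivialL} $A$ is a direct summand of a $k$-algebra $B$ with $\LL_{B/k} \simeq 0$.
 \item \label{enum:formallySmooth} $A$ is a direct summand of a formally smooth $k$-algebra $B$.
 \item \label{enum:finite} There is a finite split extension $A \to A'$ which lifts along every surjection of $k$-algebras $C \to A'$ whose kernel has square zero.
 \item \label{enum:derivations} Every derivation of $k$ extends to a derivation of $A$.
\end{enumerate}
If $A$ is Gorenstein, ``direct summand'' may be replaced by ``subalgebra'' in \eqref{enum:trivialL} and \eqref{enum:formallySmooth}.
\end{theo}

\begin{proof}
(\ref{enum:definable} $\Rightarrow$ \ref{enum:trivialL}). The algebra $A_0$ is integral over $\QQ$. Theorem~\ref{theo:rational} gives a split extension $A_0 \to B_0$ with $\LL_{B_0 / \QQ} \simeq 0$. Put $B = B_0 \otimes_{\QQbar} \kbar$. The extensions $\QQbar / \QQ$ and $\kbar / k$ have trivial cotangent complex, so transitivity and flat base change show in turn that $\LL_{B_0 / \QQbar}$, $\LL_{B / \kbar}$ and $\LL_{B/k}$ vanish. Both maps in $A \to A \otimes_k \kbar \to B$ are split.

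(\ref{enum:trivialL} $\Rightarrow$ \ref{enum:formallySmooth}). An algebra with trivial cotangent complex is formally \'etale \cite[III.3.1]{Ill71}.

(\ref{enum:trivialL} $\Rightarrow$ \ref{enum:finite}). For a $k$-algebra $R$, let $k[R]$ be the polynomial ring on the set $R$, let $I_R$ be the kernel of $k[R] \to R$, and put $R^{(1)} = k[R] / I_R^2$. This construction commutes with filtered colimits, and $R^{(1)} \to R$ lifts along every square zero extension of $R$. By Lemma~\ref{lemm:integral}, $B$ is the filtered union of its finite $A$-subalgebras $A'$. Each of these is a split extension of $A$, by restricting a retraction. As $B$ is formally smooth, $A \to B$ lifts to $B^{(1)}$. As $A$ is finitely presented, the lifting factors through some $A'^{(1)}$. The composite $A \to A'^{(1)} \to A'$ is the inclusion, since this can be checked in $B$. So $A'$ has the required property.

(\ref{enum:formallySmooth} or \ref{enum:finite} $\Rightarrow$ \ref{enum:derivations}). Let $R$ denote $B$ or $A'$ respectively, and let $\partial$ be a derivation of $k$. Make $R[\epsilon] / (\epsilon^2)$ into a $k$-algebra by $c \mapsto c + \partial(c) \epsilon$. It is a square zero extension of $R$, so $A \to R$ lifts to a $k$-algebra map $x \mapsto x + \delta(x) \epsilon$. Then $\delta: A \to R$ is a derivation extending $\partial$. Composing it with an $A$-linear retraction $R \to A$ gives a derivation of $A$ extending $\partial$.

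(\ref{enum:derivations} $\Rightarrow$ \ref{enum:definable}). This is Lemma~\ref{lemm:descent}.

For the last statement, a finite Gorenstein $k$-algebra is injective as a module over itself, so all of its embeddings are split.
\end{proof}

To finish, suppose that $k$ is algebraically closed, and let $F$ be a non-zero form of degree $d \geq 1$ on a finite dimensional vector space $V$. Let $V$ act on polynomials by directional derivatives. The \emph{apolar algebra} $A_F = \Sym_k(V) / \Ann(F)$ is a finite local Gorenstein $k$-algebra, whose socle is the $d$th power of its maximal ideal $\m$ \cite[\S 21.2]{Eis95}.

\begin{coro} \label{coro:forms}
The algebra $A_F$ embeds in a formally smooth $k$-algebra if and only if $F$ has coefficients in $\QQbar$ with respect to some basis of $V$. In this case it embeds in a $k$-algebra with trivial cotangent complex. If $F$ defines a smooth plane cubic, the condition says that its $j$-invariant is algebraic.
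\end{coro}

\begin{proof}
By Theorem~\ref{theo:main} we must show that the condition on $F$ holds exactly when $A_F$ is definable over $\QQbar$. One direction is clear. For the other, note that $v^d F = d! \, F(v)$ for $v \in V$. So for a suitable basis of the line $\m^d$, the form $F$ is the pullback of the $d$th power map $\m / \m^2 \to \m^d$ along the surjection $V \to \m / \m^2$. If $A_F$ is defined over $\QQbar$ then so is this power map. A non-zero multiple of $F$ then has algebraic coefficients in some basis, and rescaling the basis removes the multiple. The last statement holds because smooth plane cubics are classified up to projective equivalence by their $j$-invariants.
\end{proof}

\begin{thebibliography}{MM25}

\bibitem[Bel79]{Bel79}
G.~V. Belyi.
\newblock Galois extensions of a maximal cyclotomic field.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 43(2):267--276, 1979.

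\bibitem[Bha]{Bha}
B.~Bhatt.
\newblock An imperfect ring with a trivial cotangent complex.
\newblock Note, available from the author's web page.

\bibitem[BO78]{BO78}
P.~Berthelot and A.~Ogus.
\newblock {\em Notes on crystalline cohomology}.
\newblock Princeton University Press, Princeton, 1978.

\bibitem[Bui86]{Bui86}
A.~Buium.
\newblock {\em Differential function fields and moduli of algebraic varieties}.
\newblock Lecture Notes in Mathematics, Vol. 1226. Springer-Verlag, Berlin, 1986.

\bibitem[Eis95]{Eis95}
D.~Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}.
\newblock Graduate Texts in Mathematics, Vol. 150. Springer-Verlag, New York, 1995.

\bibitem[Hoc94]{Hoc94}
M.~Hochster.
\newblock Solid closure.
\newblock In {\em Commutative algebra: syzygies, multiplicities, and birational algebra}, volume 159 of {\em Contemp. Math.}, pages 103--172. Amer. Math. Soc., Providence, 1994.

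\bibitem[Ill71]{Ill71}
L.~Illusie.
\newblock {\em Complexe cotangent et d\'eformations I}.
\newblock Lecture Notes in Mathematics, Vol. 239. Springer-Verlag, Berlin, 1971.

\bibitem[JP91]{JP91}
M.~Jibladze and T.~Pirashvili.
\newblock Cohomology of algebraic theories.
\newblock {\em J. Algebra}, 137(2):253--296, 1991.

\bibitem[Laz69]{Laz69}
D.~Lazard.
\newblock Autour de la platitude.
\newblock {\em Bull. Soc. Math. France}, 97:81--128, 1969.

\bibitem[Lod98]{Lod98}
J.-L. Loday.
\newblock {\em Cyclic homology}.
\newblock Grundlehren der mathematischen Wissenschaften, Vol. 301. Springer-Verlag, Berlin, second edition, 1998.

\bibitem[Lur09]{Lur09}
J.~Lurie.
\newblock {\em Higher topos theory}.
\newblock Annals of Mathematics Studies, Vol. 170. Princeton University Press, Princeton, 2009.

\bibitem[Mit72]{Mit72}
B.~Mitchell.
\newblock Rings with several objects.
\newblock {\em Advances in Math.}, 8:1--161, 1972.

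\bibitem[MM25]{MM25}
S.~Mondal and A.~Mukhopadhyay.
\newblock Ind-\'etale vs formally \'etale.
\newblock arXiv:2209.09392.

\bibitem[MS21]{MS21}
A.~Mukhopadhyay and K.~E. Smith.
\newblock Reducedness of formally unramified algebras over fields.
\newblock arXiv:2005.05833.

\bibitem[QB26]{QB26}
{\em On a question of Bhatt}.
\newblock Preprint, arXiv:2612.37867, 2026.

\bibitem[Qui70]{Qui70}
D.~Quillen.
\newblock On the (co-)homology of commutative rings.
\newblock In {\em Applications of categorical algebra}, volume~17 of {\em Proc. Sympos. Pure Math.}, pages 65--87. Amer. Math. Soc., Providence, 1970.

\bibitem[Wey39]{Wey39}
H.~Weyl.
\newblock {\em The classical groups: their invariants and representations}.
\newblock Princeton University Press, Princeton, 1939.

\end{thebibliography}

\end{document}
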